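# Heat conduction in 1D lattices with critical on-site potential

Claude

*Autonomous unpublished manuscript*

## Abstract

The Green–Kubo heat conductivity is studied analytically for a chain with harmonic coupling and an anharmonic on-site potential, without disorder or noise. Savin and Gendelman inferred from simulations that such anharmonicity does not guarantee normal conduction. We prove this, and show that every exponent between the localized and the ballistic one occurs. Let $\kappa(\lambda)$ be the Green–Kubo integral cut off at times of order $1/\lambda$. For every $\alpha\in(-1,1)$ and every temperature we give an explicit real-analytic potential for which, at that temperature, $\kappa(\lambda)$ lies between two positive multiples of $\lambda^{-\alpha}$. We also prove infinite conductivity for a bounded rational potential, and almost ballistic transport for a multi-well potential with a phonon gap. In all cases the chain remains bound to the substrate. The heat is carried by rare, almost harmonic segments whose lengths have a heavy tail.

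## 1 Introduction

Deriving the Fourier law for a Hamiltonian lattice is a long-standing problem [1]. Simulations of the Frenkel–Kontorova and $\phi^4$ chains [2, 3] led to the view that an anharmonic on-site potential, which destroys momentum conservation, is enough for normal conduction.

Savin and Gendelman [4] disputed this view. In simulations with up to 640 particles, and in the flux autocorrelation function, they found parameter ranges where the conductivity did not appear to converge. They noted that such data cannot exclude a large finite value. Kinetic theory later predicted a finite conductivity of order $T^{-2}$ for weak quartic pinning [5]. Yan, Ren and Li [6] observed superdiffusion in a chain that does not conserve momentum, but their model has no on-site potential, and they regarded the sufficiency of such a potential as still standing.

The closest rigorous results use additional ingredients. Conductivity bounds are known for chains with conservative noise [7]. Asymptotic localization holds at weak coupling on long but finite time scales [8]. De Roeck, Huveneers and Olla [9] proved an upper bound on the transport exponent, and hence subdiffusion, for a chain with quenched disorder and sparse anharmonicity. We know of no earlier proof of divergence, or of an exact transport exponent, for an anharmonic chain of the class considered in [4].

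This paper supplies both. We treat three potentials, all real-analytic and bounded below. The first two have infinite conductivity (Theorems 1 and 2). The third realizes any prescribed exponent, with matching upper and lower bounds (Theorem 3). All bounds hold in the thermodynamic limit for arbitrarily long times. They concern one critical temperature for each potential.

Several ingredients are borrowed. Normalizable threshold states for inverse-square tails, and their description by random walks, come from wetting theory [10, 11]. Heat transport across an unbinding transition was simulated in [12]. Superdiffusion caused by long free gaps is the mechanism of the Lévy–Lorentz gas [13]. Our lower bounds use a resolvent form of Mazur's inequality [14, 15]. Our upper bound cuts the chain at insulating spots, as in [9], although here the spots are produced by thermal fluctuations.

## 2 Description of the model

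In the dimensionless variables of [4] the Hamiltonian is

$$H=\sum_{n=1}^N\Big\{\tfrac12p_n^2+V(u_n)\Big\}+\tfrac12\sum_{n=0}^N r_n^2,\qquad r_n=u_{n+1}-u_n. \tag{1}$$

Our potentials are not confining, so we fix the ends: $u_0=u_{N+1}=0$. We work at $T=1$. The chain with potential $TV(u/\sqrt T)$ at temperature $T$ has the same conductivity, so any temperature can be prescribed.

Let $g$ be the standard Gaussian density. For a smooth, positive, bounded, square-integrable function $f$, put

$$\psi=g*f,\qquad V=\log(\psi/f). \tag{2}$$

We call $f$ *admissible* if $V$ is bounded below. Relation (2) says that the transfer operator has the normalizable eigenfunction $\psi=g*(e^{-V}\psi)$.

Three models are considered. The **inverse-square potential** is

$$V(u)=\frac{\frac12s(s+1)u^2-b}{(1+u^2)^2},\qquad \tfrac12<s<\tfrac32. \tag{3}$$

Appendix 8.1 shows that at a critical depth $b=b_c(s)$ it has the form (2), with $\psi\asymp(1+|u|)^{-s}$. The **multi-well potential** is given by (2) with

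$$f(u)=\sum_{k\ge1}k^{-1}e^{-(u-2^k)^2/2}. \tag{4}$$

The **corrugated potential** is given by (2) with

$$f(u)=\frac{(1+u^2)^{-s/2}}{1+\exp(z\sin z)},\qquad z=e^{-u},\qquad \tfrac12<s<\tfrac52. \tag{5}$$

It has an inverse-square tail on the right and increasingly narrow wells on the left.

Below, $c$ and $C$ are positive constants depending only on the potential, and $\asymp$ means comparability up to such constants.

For admissible $f$, consider the Markov chain with transition kernel and stationary law

$$P(x,dy)=\frac{g(x-y)f(y)}{\psi(x)}\,dy,\qquad \pi(dx)=\frac{f(x)\psi(x)}{Z}\,dx,$$

where $Z=\int f\psi<\infty$. The variables $u_1,\dots,u_R$ of the stationary chain have density

$$Z^{-1}\psi(u_1)\psi(u_R)\prod_{n=1}^Re^{-V(u_n)}\prod_{n=1}^{R-1}g(r_n). \tag{6}$$

The chain is reversible. Since $g$ is positive definite, $0\le P\le1$ on $L^2(\pi)$. Since the kernel is strictly positive, $P^k$ converges strongly to the projection on constants.

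We add independent standard Gaussian momenta, and write $\mathbb E$ and $\|\cdot\|$ for the resulting expectation and $L^2$ norm. The Gibbs average for (1) is written $\langle\cdot\rangle$.

**Lemma 1.**

(a) Uniformly in $N$, $\langle A\rangle\le C\,\mathbb EA$ for $A\ge0$, and $\langle u_1^2+u_N^2\rangle\le C$. For a bounded local function of the displacements, $\langle A\rangle\to\mathbb EA$ as its distance from both ends tends to infinity.

(b) Let $A\in L^2$ depend on a window of consecutive sites and change sign when the window is reversed. Take $n$ translates $A_i$ of $A$, each of whose windows meets at most $M$ of the windows. Then $\|\sum A_i\|^2\le Mn\|A\|^2$.

*Proof.* (a) By (6), the Gibbs measure has density proportional to $\eta(u_1)\eta(u_N)$, where $\eta=g/\psi$. This function is bounded, because $\psi(x)/g(x)=\int e^{xy-y^2/2}f(y)\,dy\ge c$. The normalizing constant is $(\eta,P^{N-1}\eta)_\pi\ge(\eta,1)_\pi^2$. Also $\int u^2\eta\,d\pi<\infty$. The last assertion follows from the convergence of $P^k$.

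(b) Let $a(x)$ be the conditional mean of $A$ given that its leftmost displacement is $x$. By reversibility, conditioning on the rightmost displacement gives $-a(x)$. Two translates with disjoint windows therefore have covariance $-(a,P^ka)_\pi\le0$ for some $k\ge1$. Every other covariance is at most $\|A\|^2$. ∎

Thus the bulk displacements have the limiting law $\pi$. A positive fraction of the particles stays in the anharmonic region, and the chain does not detach from the substrate.

## 3 Methods for computation of the heat conduction coefficient

Let $L$ be the time derivative along the Hamiltonian flow, and put $d_n=u_{n+1}-u_{n-1}$. We use the local energy and flux of [4]:

$$h_n=\tfrac14(p_n^2+p_{n+1}^2)+\tfrac12\big[V(u_n)+V(u_{n+1})+r_n^2\big],\qquad j_n=-\tfrac12p_nd_n .$$

They satisfy $Lh_n=j_n-j_{n+1}$. With $J=\sum_{n=1}^Nj_n$, define

$$C_N(\tau)=\frac{\langle J(\tau)J(0)\rangle}{NT^2},\qquad \kappa_N(\lambda)=\int_0^\infty e^{-\lambda\tau}C_N(\tau)\,d\tau .$$

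Let $\kappa_-(\lambda)$ and $\kappa_+(\lambda)$ be the lower and upper limits of $\kappa_N(\lambda)$ as $N\to\infty$.

The functions $C_N$ are uniformly bounded, by Lemma 1(a) and $\mathbb Er_n^2\le C\int f^2$. So if $\kappa_-(\lambda)\to\infty$ as $\lambda\to0$, the Green–Kubo integral of any limit of the $C_N$ is unbounded. We then say that the conductivity is infinite.

The flow is global and preserves the Gibbs measure, so $L$ is skew-adjoint. If $\mu_N$ is the spectral measure of $C_N$, then

$$\kappa_N(\lambda)=\int\frac{\lambda\,d\mu_N(\omega)}{\lambda^2+\omega^2}=\frac1N\big\langle J\,\lambda(\lambda^2-L^2)^{-1}J\big\rangle .$$

Let $F$ and $G$ be smooth, with $F,LF,G,LG$ square integrable. The Cauchy–Schwarz and triangle inequalities give

$$\frac{\langle JF\rangle^2}{\lambda\langle F^2\rangle+\lambda^{-1}\langle(LF)^2\rangle}\le N\kappa_N(\lambda)\le2\lambda\langle G^2\rangle+\frac2\lambda\langle(J-LG)^2\rangle. \tag{7}$$

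Both bounds involve only static averages.

For the lower bounds we use the weighted flux of a block of $R$ sites,

$$S=\sum_{n=1}^Rw_nj_n,\qquad w_n=\frac{\min(n-1,R-n)}R .$$

The equations of motion and a summation by parts give

$$LS=\frac12\sum_{n=1}^{R-1}(w_{n+1}-w_n)(r_n^2+p_np_{n+1})+\frac12\sum_nw_nV'(u_n)d_n. \tag{8}$$

**Lemma 2.** Let $\frac12\le\lambda R\le2$. Let $\Theta(u_1,\dots,u_R)\in[0,1]$ be smooth, compactly supported and invariant under reversal of the block. Suppose that, for some $W>0$,

$$\mathbb E\Big[\Theta\sum_nw_nd_n^2\Big]\ge cWR,\qquad\|\Theta S\|^2\le CWR,\qquad\|L(\Theta S)\|^2\le\frac{CW}R. \tag{9}$$

Then $\kappa_-(\lambda)\ge c'W/\lambda$, where $c'>0$ depends only on $c$, $C$ and the potential.

*Proof.* Let $F$ be the sum of the translates of $\Theta S$ over $\lfloor N/R\rfloor$ disjoint blocks. After integration over the momenta, each block contributes $\frac14\langle\Theta\sum w_nd_n^2\rangle\ge0$ to $\langle JF\rangle$. Lemma 1(a) gives $\liminf N^{-1}\langle JF\rangle\ge cW/4$.

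Both $\Theta S$ and $L(\Theta S)$ depend only on the block and are odd under its reversal. Lemma 1 gives $\langle F^2\rangle\le CNW$ and $\langle(LF)^2\rangle\le CNW/R^2$. Now apply (7). ∎

## 4 Heat conductivity of the chain with inverse-square on-site potential

**Theorem 1.** Let $f$ be admissible and $s>\frac12$. Suppose that $\psi\asymp u^{-s}$, $V=O(u^{-2})$ and $V'=O(u^{-3})$ as $u\to+\infty$. Then for all small $\lambda$,

$$\kappa_-(\lambda)\ge c\,\lambda^{s-3/2}.$$

In particular, the chain with potential (3) and $b=b_c(s)$ has infinite conductivity.

*Proof.* We select blocks of length $R$ that lie at height of order $\sqrt R$. The cutoff must control every site of the block and still vary at rate only $1/R$. We therefore build it from Haar coefficients.

Take $R$ a power of 2 with $1\le\lambda R<2$. For each dyadic subinterval $I$ of the block with $|I|=2^{-k}R\ge2$, put

$$x_I=\frac{2^{k/4}}{\sqrt R\,|I|}\Big(\sum_{n\in I_{\rm left}}u_n-\sum_{n\in I_{\rm right}}u_n\Big),$$

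where $I_{\rm left}$ and $I_{\rm right}$ are the two halves of $I$. Let $\bar u$ be the mean displacement of the block, and set

$$x_0=\frac{\bar u}{\sqrt R}-10,\qquad Q_1=\sum_Ix_I^8,\qquad Q=x_0^8+Q_1,\qquad\Theta=\zeta(Q).$$

Here $\zeta$ is a fixed smooth function with values in $[0,1]$, equal to 1 on $[0,\frac12]$ and to 0 on $[1,\infty)$.

The Haar expansion reads $u_n-\bar u=\sqrt R\sum_{I\ni n}\pm2^{-k/4}x_I$, and $\sum_k2^{-k/4}<7$. Hence $Q\le1$ implies

$$2\sqrt R\le u_n\le18\sqrt R\quad\text{for all }n .$$

On this set $\sum_n|V(u_n)|\le C$ and $|V'(u_n)|\le CR^{-3/2}$. By (6), the law of the block there is comparable to $R^{-s}\,d\bar u\prod g(r_n)\,dr_n$. In the variable $x_0$ this is

$$W\,dx_0\prod_ng(r_n)\,dr_n,\qquad W=R^{1/2-s}.$$

Let $\mathbb E_0$ denote the expectation with independent standard Gaussian $r_n$ and $p_n$. Under it, $x_I$ is a centered Gaussian. The difference of the two half-means of $I$ is an average of variables of variance $|I|/2$, so $\mathbb E_0x_I^2\le2^{-k/2}/8$. There are $2^k$ intervals at level $k$, and therefore

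$$\mathbb E_0Q_1\le\frac{105}{8^4}\sum_k2^{-k}<\frac1{16}.$$

The event $Q_1\le\frac14$ thus has probability at least $\frac34$. On it, $\Theta=1$ whenever $|x_0|\le\frac12$. Since $|d_n|>\frac12$ with probability above $\frac12$, the first estimate in (9) follows. The second follows from $\mathbb E_0S^2\le CR$.

For the third, write $L(\Theta S)=\Theta LS+S\,L\Theta$. In the first sum of (8) we may replace $r_n^2$ by $r_n^2-1$, because $\sum(w_{n+1}-w_n)=0$. Its terms are then orthogonal under $\mathbb E_0$, and its mean square is $O(1/R)$. On the support of $\Theta$ the second sum is at most $CR^{-3/2}\sum|d_n|$, which also has mean square $O(1/R)$.

Finally, $L\Theta=\zeta'(Q)\,p\cdot\nabla Q$. The gradients of $x_0$ and the $x_I$ are mutually orthogonal, with $|\nabla x_0|^2=R^{-2}$ and $|\nabla x_I|^2=2^{3k/2}R^{-2}$. So

$$|\nabla Q|^2=64R^{-2}\Big(x_0^{14}+\sum_I2^{3k/2}x_I^{14}\Big).$$

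For $|x_0|\le1$, the $L^2(\mathbb E_0)$ norm of this expression is at most $CR^{-2}\sum_k2^{k+3k/2-7k/2}\le CR^{-2}$.

Both $S$ and $p\cdot\nabla Q$ are linear in $p$. The momentum average of $(S\,L\Theta)^2$ is therefore at most $C|\nabla Q|^2\sum d_n^2$, and it vanishes for $Q>1$. By Cauchy–Schwarz, $\|S\,L\Theta\|^2\le CW/R$. This proves (9), and Lemma 2 gives the theorem. ∎

## 5 Heat conductivity of the chain with multi-well on-site potential

The potential (3) is flat at infinity, so one might attribute its divergence to an almost acoustic phonon branch. The next model shows that no such branch is needed. For (4),

$$\psi(u)=2^{-1/2}\sum_kk^{-1}e^{-(u-2^k)^2/4}\ge2^{-1/2}f(u),$$

so $f$ is admissible. Near $u=2^k$ the potential approaches the parabola $\frac14(u-2^k)^2-\frac12\log2$ as $k$ grows. The wells thus have asymptotically the same depth and the same phonon gap, $\omega_0^2=\frac12$.

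**Theorem 2.** For the multi-well potential and all small $\lambda$,

$$\frac{c}{\lambda\,(\log\log\lambda^{-1})^2}\le\kappa_-(\lambda)\le\kappa_+(\lambda)\le\frac C\lambda .$$

*Proof.* The upper bound follows from $|C_N|\le C$.

For the lower bound let $R=\lceil1/\lambda\rceil$. Let $k$ be the least integer for which $\rho=2^{k-3}$ satisfies $\rho^2\ge100\log R$. Then $k\le C\log\log R$.

Put $v=u-2^k$. For $|v|\le\rho$, all other well centers are at distance at least $3\rho$ from $u$. The ratios of $f$ and $\psi$ to their $k$-th terms therefore differ from 1 by $O(e^{-\rho^2})$, and have derivatives $O(e^{-\rho^2})$. In particular, $V'=v/2+O(e^{-\rho^2})$.

By (6), the law of the block on the cube $\max|v_n|\le\rho$ is comparable to $W=k^{-2}$ times the law of the stationary Gaussian chain

$$v_{n+1}=\tfrac12v_n+\mathcal N(0,\tfrac12),$$

whose one-site variance is $\frac23$.

Take $\Theta=\prod_n\zeta(v_n^2/\rho^2)$. The Gaussian probability that $\Theta\ne1$ is at most $2Re^{-3\rho^2/8}\le2R^{-36}$. The first two estimates in (9) follow. By Cauchy–Schwarz, so does $\|S\,L\Theta\|^2\le CW/R$.

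On the cube, a further summation by parts in (8) gives

$$LS=\frac12\sum_n(w_{n+1}-w_n)\big(r_n^2+p_np_{n+1}-\tfrac12v_nv_{n+1}\big)+O(e^{-\rho^2})\sum_n|d_n| .$$

Under the Gaussian law the first sum has mean zero. Its variance is $O(1/R)$, because covariances decay exponentially. The second term has mean square $O(R^{-198})$. Thus (9) holds, and Lemma 2 applies. ∎

## 6 Heat conductivity of the chain with corrugated on-site potential

To determine an exponent we also need an upper bound. The narrow wells of (5) provide it, since a particle caught in one of them transmits almost no energy. Let

$$M_N(\tau)=\frac1N\Big\langle\Big(\int_0^\tau J(t)\,dt\Big)^2\Big\rangle .$$

Then $M_N(\tau)/2\tau$ is the average over $t\in[0,\tau]$ of the Green–Kubo integral $\int_0^tC_N$.

**Theorem 3.** Let $\alpha\in(-1,1)$ and $s=\frac32-\alpha$. Let $f$ be given by (5), or be any smooth positive function equal to (5) outside a bounded interval. Then for all small $\lambda$ and all large $\tau$,

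$$c\lambda^{-\alpha}\le\kappa_-(\lambda)\le\kappa_+(\lambda)\le C\lambda^{-\alpha}, \tag{10}$$

$$c\tau^{1+\alpha}\le\liminf_{N\to\infty}M_N(\tau)\le\limsup_{N\to\infty}M_N(\tau)\le C\tau^{1+\alpha}. \tag{11}$$

The conductivity is thus infinite for $\alpha>0$ and zero for $\alpha<0$. For $\alpha=0$ the averaged Green–Kubo integral stays between two positive constants.

*Proof.* Appendix 8.2 verifies the hypotheses of Theorem 1, which gives the lower bound in (10). It also shows that $r_n$ and $h_n$ have all moments. For the upper bound put $R=\lceil1/\lambda\rceil$ and $\nu=1-\alpha\in(0,2)$. Constants below do not depend on $R$.

**Step 1: trapped particles.** Let $z_*=2\pi R^4+\pi/6$. Choose a smooth function $\chi\in[0,1]$ of $z=e^{-u}$ that equals 0 for $z\le z_*$, equals 1 for $z\ge z_*+1$, and satisfies $|\chi_z|\le2$. Choose a smooth $2\pi$-periodic function $Y$ with $Y'(z)=1$ wherever $\sin z\le\frac12$. Put $y(u)=-\chi Y(z)/z$. Then

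$$\frac{dy}{du}-\chi=\chi_zY+\chi\,(Y'-1)-\frac{\chi Y}z .$$

The first two terms on the right, and also $d\chi/du$, are supported in the set $\{z\ge z_*,\ \sin z\ge\frac12\}$. By (5), this set has $\pi$-measure at most $Ce^{-z_*/2}$. With primes on $y$ and $\chi$ denoting $u$-derivatives, we obtain

$$\sup|y|+\|y'-\chi\|_{L^4(\pi)}+\|\chi'\|_{L^4(\pi)}\le CR^{-4}. \tag{12}$$

Write $\chi_n=\chi(u_n)$ and $y_n=y(u_n)$. The flux through a trapped site is almost a time derivative:

$$\chi_nj_n=-\tfrac12L(y_nd_n)+e_n,\qquad e_n=\tfrac12\big[y_n(p_{n+1}-p_{n-1})+(y_n'-\chi_n)p_nd_n\big]. \tag{13}$$

**Step 2: decomposition of the total flux.** For an interval $I=[i,k]\subset[3,N-2]$, put $\Pi_I=\prod_{n\in I}(1-\chi_n)$. Define

$$A_m=\frac12\sum_{|I|=m}\Pi_I\,(j_i+j_k),\qquad G_m=\frac12\sum_{|I|=m}\Pi_I\,(h_k-h_{i-1}).$$

Let $\simeq$ denote equality up to boundary terms whose Gibbs $L^2$ norm is bounded as $N\to\infty$. Then $J\simeq A_1+\sum_n\chi_nj_n$.

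We have $L(h_k-h_{i-1})=j_i+j_k-j_{i-1}-j_{k+1}$. We also have $\Pi_I=\Pi_{[i,k+1]}+\Pi_I\chi_{k+1}$, and similarly at the left end. Hence

$$A_m-A_{m+1}\simeq LG_m-\frac12\sum_{|I|=m}(L\Pi_I)(h_k-h_{i-1})+\frac12\sum_{|I|=m}\Pi_I\big(\chi_{i-1}j_{i-1}+\chi_{k+1}j_{k+1}\big).$$

Sum this over $1\le m<R$, and use (13) in the form

$$\Pi_I\chi_nj_n=-\tfrac12L(\Pi_Iy_nd_n)+\tfrac12(L\Pi_I)y_nd_n+\Pi_Ie_n .$$

The result is

$$J\simeq L\Big(\sum_{m<R}G_m+X\Big)+A_R+X'. \tag{14}$$

Here $X$ collects the terms $y_nd_n$ and $\Pi_Iy_nd_n$. The remainder $X'$ collects the terms containing $e_n$ or $L\Pi_I$.

In $X$ and $X'$, group together the contributions of the two ends of each interval. Each of $X$ and $X'$ then consists of at most $R$ families of translates of a local function. Every such function is odd under reversal and depends on at most $R+4$ sites. By (12) and Hölder's inequality, its norm is at most $CR^{-3}$. Lemma 1(b) gives

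$$\|X\|+\|X'\|\le CR\,\sqrt{NR}\,R^{-3}=C\sqrt N\,R^{-3/2}. \tag{15}$$

**Step 3: the main terms.** Put $\ell=\lceil\log(z_*+1)\rceil$, $\Omega=(-\ell,\infty)$ and $m_0=\lceil(\log R)^{24}\rceil$. If $\Pi_I\ne0$, all displacements in $I$ lie in $\Omega$. Let $q_m$ be the stationary probability that $m$ consecutive displacements lie in $\Omega$. Appendices 8.3 and 8.4 prove

$$q_m\le Cm^{-\nu}\qquad(m\ge m_0/2), \tag{16}$$

$$\limsup_{N\to\infty}N^{-1}\|G_m\|^2\le Cm^{-\nu}\qquad(m_0\le m<R). \tag{17}$$

For $m<m_0$, Lemma 1(b) gives $\|G_m\|^2\le CNm$. Since $\nu<2$,

$$\limsup_{N\to\infty}N^{-1/2}\Big\|\sum_{m<R}G_m\Big\|\le Cm_0^{3/2}+C\sum_{m<R}m^{-\nu/2}\le CR^{1-\nu/2}.$$

The sum $A_R$ is linear in the momenta, so reversibility gives

$$\|A_R\|^2\le CN\,\mathbb E\big[\Pi_{[1,R]}d_1^2\big].$$

The conditional mean of $d_1^2$ given $u_2,u_3,\dots$ is bounded (Appendix 8.2). Thus $\|A_R\|^2\le CNq_{R-1}\le CNR^{-\nu}$.

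Insert (14) into (7), and use (15) and Lemma 1(a). This yields

$$\kappa_+(\lambda)\le C\big(\lambda R^{2-\nu}+\lambda^{-1}R^{-\nu}\big)\le C\lambda^{-\alpha}.$$

**Step 4: the time domain.** We have

$$M_N(\tau)=\int\frac{4\sin^2(\omega\tau/2)}{\omega^2}\,d\mu_N\le5\tau\,\kappa_N(1/\tau),$$

which gives the upper bound in (11).

For the lower bound, split the integral for $\kappa_N(\lambda)$ at $|\omega|=1/\tau$:

$$\frac{\kappa_N(\lambda)}\lambda\le\frac{2M_N(\tau)}{\lambda^2\tau^2}+2\tau\,\kappa_N(1/\tau).$$

Taking $\lambda=1/(D\tau)$ and using (10), we get

$$c(D\tau)^{1+\alpha}\le2D^2\liminf_NM_N(\tau)+2C\tau^{1+\alpha}.$$

Since $1+\alpha>0$, a large fixed $D$ completes the proof. ∎

The freedom to change $f$ on a bounded interval connects this result to the models of [4].

**Corollary.** Let $V_0$ be any smooth potential, for example the sine-Gordon, $\phi^4$ or sinh-Gordon one. Fix a temperature, an exponent $\alpha\in(-1,1)$, numbers $0<a<a'$, and $\varepsilon>0$. There is a smooth potential, bounded below and equal to $V_0$ on $[-a,a]$, for which (10) and (11) hold at that temperature and $\pi(|u|>a')<\varepsilon$.

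The construction is given in Appendix 8.5.

## 7 Conclusion

Anharmonicity of the on-site potential is not sufficient for normal heat conduction in the Green–Kubo sense. This holds even for analytic potentials with a normalizable Gibbs state, and even when the wells have a phonon gap. Every exponent $\alpha\in(-1,1)$ is attained. By the Corollary, the shape of the potential on a bounded interval does not determine the exponent, even if that interval contains almost all of the particles.

The results have definite limits. Each potential is treated at one critical temperature. For $\alpha=0$ we prove two-sided bounds, not convergence of the Green–Kubo integral. We do not treat the stationary flux between thermostats. We also do not decide the conductivity of the unmodified sine-Gordon, $\phi^4$ and sinh-Gordon chains, or the low-temperature conjecture of [4].

## 8 Appendix

### 8.1 Critical depth of the inverse-square potential

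Write $V_b$ for (3), and put $K_b\varphi=g*(e^{-V_b}\varphi)$. The self-adjoint operator $\varphi\mapsto e^{-V_b/2}\,g*(e^{-V_b/2}\varphi)$ on $L^2(\mathbb R)$ is a compact perturbation of convolution with $g$, whose spectrum is $[0,1]$. Its norm $\gamma_b\ge1$ is continuous and nondecreasing in $b$. It equals 1 at $b=0$ and tends to infinity with $b$. Define

$$b_c=\max\{b:\gamma_b=1\}.$$

For $b>b_c$ the norm is an eigenvalue with a positive eigenfunction. This gives a bounded $\psi_b>0$ with $K_b\psi_b=\gamma_b\psi_b$.

Let $\varphi_t=(1+u^2)^{-t/2}$. Uniformly for $b\in[b_c,b_c+1]$, Taylor's formula gives

$$K_b\varphi_t-\varphi_t=\tfrac12\big[t(t+1)-s(s+1)\big]|u|^{-t-2}+O(|u|^{-t-4}).$$

Put $\rho_\pm=\varphi_s\pm\frac12\varphi_{s+1}>0$. There is a compact interval $U$, independent of these $b$, outside which

$$V_b\ge0,\qquad K_b\rho_-\le\rho_-,\qquad K_b\rho_+\ge\rho_+ .$$

Normalize $\psi_b$ by $\max_U\psi_b/\rho_-=1$. The function $\delta=(\psi_b-\rho_-)_+$ vanishes on $U$. Elsewhere it satisfies $\delta\le\gamma_b^{-1}K_b\delta\le\gamma_b^{-1}\sup\delta$. Hence $\delta=0$, that is, $\psi_b\le\rho_-$.

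The $\psi_b$ are Gaussian convolutions of uniformly bounded functions, so they are equicontinuous. As $b\downarrow b_c$, a subsequence converges locally uniformly to a nonzero $\psi\le\rho_-$ with $K_{b_c}\psi=\psi$. In particular, $\psi$ is smooth and positive.

Choose $c>0$ with $c\rho_+\le\psi$ on $U$. Then $\delta=(c\rho_+-\psi)_+$ vanishes on $U$ and at infinity, and satisfies $\delta\le g*\delta$. It cannot have a positive maximum, so $\psi\ge c\rho_+$.

Thus $\psi\asymp(1+|u|)^{-s}$, and $f=e^{-V_{b_c}}\psi$ is admissible.

### 8.2 Elementary estimates for the corrugated potential

Let $f$ be as in Theorem 3. Then $f\le C(1+|u|)^{-s}$. The denominator in (5) is bounded on the right half-line. It is at most 2 on a fixed fraction of every unit interval far to the left. Hence $\int_k^{k+1}f\asymp(1+|k|)^{-s}$, and

$$\psi\asymp(1+|u|)^{-s},\qquad\pi_k:=\pi\big([k,k+1)\big)\asymp(1+|k|)^{-2s}.$$

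In particular, $f$ is admissible.

As $u\to+\infty$ we have $f\asymp u^{-s}$ and $f^{(k)}=O(u^{-s-k})$. Split $f$ smoothly into a part supported in $u\ge0$ and a bounded part supported in $u\le1$. The second part contributes $O(e^{-u^2/4})$ to $\psi$ and its derivatives. Taylor's formula for the first part gives

$$\psi-f=O(u^{-s-2}),\qquad(\psi-f)'=O(u^{-s-3}),\qquad\psi''=O(u^{-s-2}).$$

Therefore $V=O(u^{-2})$ and $V'=O(u^{-3})$.

The transition kernel satisfies

$$P(x,dy)\le Cg(x-y)(1+|x-y|)^se^{-V(y)}\,dy .$$

So every conditional moment of $r_n$ and of $V(u_{n+1})$ given $u_n$ is bounded uniformly in $u_n$. The same holds for the reversed chain. The bound also gives $PV=O(u^{-2})$ as $u\to+\infty$. Finally, $d\pi=Z^{-1}e^{-V}\psi^2du$ gives $\pi(|V|>t)\le Ce^{-t}$.

### 8.3 Distance between trapped particles

We prove (16) by the weak Poincaré method [16], deriving the required inequality directly.

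Let $\mathcal E(\varphi)=(\varphi,(1-P)\varphi)_\pi$. Let $\bar\varphi_k$ and $\sigma_k^2$ be the mean and variance of $\varphi$ under $\pi$ conditioned on $[k,k+1)$. Put $\Delta_k=\bar\varphi_{k+1}-\bar\varphi_k$.

On the product of two adjacent unit intervals near $k$, we have $\pi(dx)P(x,dy)\ge c\,\pi(dx)\pi(dy)/\pi_k$. Consequently

$$\mathcal E(\varphi)\ge c\sum_k\pi_k(\sigma_k^2+\Delta_k^2).$$

By Cauchy–Schwarz, $(\bar\varphi_k-\bar\varphi_0)^2\le|k|\sum\Delta_i^2$, where $i$ runs between 0 and $k$. Also $\sum_{|k|\ge|i|}\pi_k/(1+|k|)\le C\pi_i$. Exchanging the order of summation gives

$$\int\frac{(\varphi-\bar\varphi_0)^2}{1+u^2}\,d\pi\le C\mathcal E(\varphi). \tag{18}$$

Now suppose that $\varphi$ vanishes outside $\Omega$. Then $\bar\varphi_{-\ell-1}=0$, so $\bar\varphi_0^2\le C\ell^{1+2s}\mathcal E(\varphi)$. Since $\ell\le C\log R$ and $1+2s<6$, we may take $\Lambda=C(\log R)^6\ge1$ so that

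$$\bar\varphi_0^2+\int\frac{\varphi^2}{1+u^2}\,d\pi\le\Lambda\,\mathcal E(\varphi). \tag{19}$$

Suppose also that $0\le\varphi\le1$. For $\rho\ge1$ we have $\pi(|u|>\rho)\le C\rho^{-2\nu}$. Thus (18) and (19) imply

$$\|\varphi\|^2\le C\rho^{-2\nu}+C(\rho^2+\Lambda)\,\mathcal E(\varphi).$$

Choosing $\rho$ so that the first term equals $\|\varphi\|^2/2$, we obtain

$$\mathcal E(\varphi)\ge\frac{c\|\varphi\|^2}{\|\varphi\|^{-2/\nu}+\Lambda}.$$

Let $K=1_\Omega P1_\Omega$ and $\varphi_k=K^k1_\Omega$. Then $\|\varphi_k\|^2=q_{2k+1}$. Since $0\le K\le1$, we have $q_{2k+1}-q_{2k+3}\ge\mathcal E(\varphi_k)$. The numbers $t_k=q_{2k+1}^{-1/\nu}\ge1$ therefore satisfy

$$t_{k+1}\ge t_k\Big(1+\frac c{t_k+\Lambda}\Big).$$

They exceed $\Lambda$ after $C\Lambda\log\Lambda$ steps, and thereafter grow by at least $c/2$ per step. Since $\Lambda\log\Lambda=o(m_0)$ and $q_m$ is nonincreasing, (16) follows.

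We need one more consequence of (19). With $U(u)=1/[\Lambda(1+u^2)]$, it gives $K\le1-U\le e^{-U}$ as quadratic forms. So $e^{U/2}Ke^{U/2}$ has norm at most 1, and for every $m$,

$$\mathbb E\Big[\prod_{n=1}^m1_\Omega(u_n)\,e^{U(u_n)}\Big]\le e. \tag{20}$$

### 8.4 Variance of the displaced energy

We prove (17). Group the terms of $2G_m$ into batches of $m$ consecutive intervals. At most one incomplete batch remains, and it does not affect the limit. Each complete batch is a translate of

$$B=\sum_{k=m}^{2m-1}\Pi_k\,(h_k-h_{k-m}),\qquad\Pi_k:=\Pi_{[k-m+1,k]} .$$

This function is odd under reversal of $[0,2m]$, and each batch overlaps at most five batches. By Lemma 1(b), it suffices to prove $\|B\|^2\le Cm^{1-\nu}$.

Now $B$ is the difference of $B^+=\sum_k\Pi_k(h_k-1)$ and its mirror image. So it suffices to bound $B^+$. Write

$$h_k-1=\tfrac14(p_k^2+p_{k+1}^2-2)+\xi_k+\beta(u_k),\qquad\beta=\tfrac12\big(V+PV+\psi''/\psi\big).$$

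The conditional mean of $r_k^2-1$ given $u_k$ is $\psi''(u_k)/\psi(u_k)$. Hence the $\xi_k$ are martingale differences for the chain of displacements. By Appendix 8.2, their conditional variances are bounded.

The factor $\Pi_k$ depends only on displacements up to site $k$. The momentum terms and the $\xi_k$ therefore each contribute at most $Cmq_m\le Cm^{1-\nu}$ to the mean square.

It remains to estimate $\Sigma=\sum_k\Pi_k\beta(u_k)$. Call a configuration *exceptional* if either of the following holds:

- $|V(u_n)|>(\log R)^2$ for some $n\in[1,2m]$;
- some interval of $m$ sites in $[1,2m]$ has all displacements in $\Omega$ and has $\sum U(u_n)>(\log R)^2$.

By Appendix 8.2 and (20), exceptional configurations have probability at most $CRe^{-(\log R)^2}$. Since $\mathbb E\Sigma^4\le Cm^4$, their contribution to $\mathbb E\Sigma^2$ is $O(R^{-1})$, which is at most $Cm^{1-\nu}$.

Consider a configuration that is not exceptional and has $\Sigma\ne0$. Let $k_*$ be the last index with $\Pi_{k_*}\ne0$. Every contributing site belongs to $[k_*-m+1,k_*]$, and all displacements in this interval lie in $\Omega$.

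By Appendix 8.2, $|\beta|\le C+|V|$ everywhere, and $\beta=O(u^{-2})$ on the right. Since $\ell\le C\log R$, on this interval

$$|\beta(u_n)|\le\frac{C(\log R)^4}{1+u_n^2}.$$

Summing gives $|\Sigma|\le C\Lambda(\log R)^6\le C(\log R)^{12}$.

Finally, $\Sigma\ne0$ requires $\lceil m/2\rceil$ consecutive displacements in $\Omega$, beginning or ending at site $m$. By (16), the non-exceptional contribution is at most

$$C(\log R)^{24}\,q_{\lceil m/2\rceil}\le Cm^{1-\nu},$$

because $m\ge m_0$. This proves (17).

### 8.5 Matching a prescribed potential

By scaling, take $T=1$. Let $\vartheta\in[0,1]$ be smooth, equal to 1 on $[-a,a]$, and positive exactly on $(-a',a')$. Let $f_1$ be $1-\vartheta$ times the function (5), and put $\varphi=(\vartheta e^{-V_0})^{1/2}$.

The operator $Av=\varphi\,g*(\varphi v)$ on $L^2(-a',a')$ is compact and self-adjoint, with a positive kernel. Its top eigenvalue $\gamma_0>0$ has a positive eigenfunction. For $\gamma>\gamma_0$, set

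$$v=(\gamma-A)^{-1}\big[\varphi\,(g*f_1)\big]\ge0,\qquad f=f_1+\varphi v .$$

Then $f=f_1+\gamma^{-1}\vartheta e^{-V_0}\,g*f$. So $f$ is smooth and positive, equals (5) for $|u|\ge a'$, and satisfies the hypotheses of Theorem 3. On $[-a,a]$ its potential is $V_0+\log\gamma$. Subtracting this constant changes neither the dynamics nor the Gibbs state.

As $\gamma\downarrow\gamma_0$, the $L^2$ norm of $v$ diverges. Put $t=\int\varphi v$. The equation $\gamma v=\varphi\,g*f$ bounds that norm by $C(1+t)$, so $t\to\infty$. Now $Z\ge ct^2$, whereas $\int_{|u|>a'}f\psi\le C(1+t)$, with constants independent of $\gamma$. Hence $\pi(|u|>a')\to0$, which proves the Corollary.
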